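# Sharp limits on the magnetoresistance of Coulomb-blockaded tunnel junctions in series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the range of the junction magnetoresistance (JMR) and of the differential junction magnetoresistance (DJMR) for sequential tunneling with fast spin relaxation. For a chain of any number of junctions, at any bias, temperature and offset charges, the JMR is a weighted average of the JMRs of the separate junctions. For a double junction at low temperature, the ratio of antiparallel to parallel differential conductance lies between $\lambda_-^2/\lambda_+$ and $\lambda_+^2/\lambda_-$, where $\lambda_-\le\lambda_+$ are the two single-junction conductance ratios. Both ranges are sharp. In particular, a pair of junctions can be made to show a negative DJMR at zero temperature if and only if $\lambda_+^2>\lambda_-$. The first result fails for parallel paths, and the second fails for three junctions.

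## I. INTRODUCTION

Electrons tunneling out of a ferromagnet are spin polarized [1], so the resistance of a junction between two ferromagnets depends on the alignment of their magnetizations [2]. When such junctions enclose a small metal island, the charging energy also matters. It blocks the current at low bias and produces a staircase at higher bias. The orthodox master equation describes both effects [3–5].

Majumdar and Hershfield [6] and Barnaś and Fert [7] applied this equation to a magnetic double junction and found that the magnetoresistance oscillates with the staircase. Reference 6 obtained the first JMR spike and the high-bias plateau analytically. Its numerical examples had a positive JMR, while the DJMR varied more strongly and could change sign. Pirmann, von Delft and Schön [8] found gate oscillations of the JMR when the two junctions have different magnetoresistances.

Later work added cotunneling, which enhances the JMR [9], and spin accumulation, which can reverse it [10]. For two islands, Weymann and Barnaś [11] observed numerically that negative JMR and negative differential conductance disappear when spin relaxation is fast. Reference 12 reviews the subject. To our knowledge, these works give neither a proof of positivity for general chains nor any limit on the DJMR.

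We supply both, with optimal constants. The argument for chains uses the no-passing property of Middleton and Wingreen [13] and the standard coupling of attractive processes [14]. Aslyamov and Esposito [15] bounded the response of the current on one transition of a Markov network to the barrier of that transition. A junction, however, controls many transitions at once, and the DJMR involves a mixed second derivative of the current. At zero temperature the double junction is a two-station closed queue, for which monotonicity and concavity in the population are known [16]. The inequality needed here is a different one.

Section II sets up the model and a formula for the differential conductance. Section III states and proves the results, and Sec. IV summarizes them.

## II. FORMALISM

Consider $M$ junctions in series. Junction $i$ has resistance $R_i$ and capacitance $C_i$, and joins electrodes $i-1$ and $i$. Electrodes $0$ and $M$ are the leads. The others are islands, each with an arbitrary offset charge and an arbitrary, possibly zero, gate capacitance. We set $e=k_B=1$, $\beta=1/T$ and $g_i=1/R_i$. The bias $V$ is applied to the left lead, and $V>0$ drives electrons to the right. Negative bias follows by particle-hole symmetry.

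Let $m_i$ be the net number of electrons that have crossed junction $i$, so that island $i$ holds $n_i=m_i-m_{i+1}$ excess electrons. The free energy is

$$\Phi(m)=\tfrac12(n-n^0)^{\mathsf T}\mathbf C^{-1}(n-n^0)-Vm_1, \tag{1}$$

where $\mathbf C$ is the capacitance matrix and $n^0$ contains the offset and bias-induced charges. A jump from $m$ to $m'=m\pm\mathbf e_i$ has rate

$$\Gamma(m\to m')=g_i\,\gamma\big(\Phi(m)-\Phi(m')\big),\qquad \gamma(\epsilon)=\frac{\epsilon}{1-e^{-\beta\epsilon}}. \tag{2}$$

The function $\gamma$ is increasing, convex and log-concave, and $\gamma(\epsilon)=e^{\beta\epsilon}\gamma(-\epsilon)$. Write the generator as

$$\mathcal L\psi(m)=\sum_{m'}\Gamma(m\to m')\,[\psi(m')-\psi(m)]=\sum_i\mathcal L_i\psi(m).$$

For chains we forbid jumps that leave the range $|n_i|\le K$. The cutoff $K\ge1$ is arbitrary, and no bound depends on it. At $T>0$ there is a unique steady state $\rho(n)$, with averages denoted $\langle\cdot\rangle$, and the current is $I=\langle\mathcal Lm_1\rangle$.

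With fast spin relaxation, the magnetic configuration enters only through the $g_i$. For the parallel (P) and antiparallel (AP) configurations, define

$$\lambda_i=\frac{R_i^{\rm P}}{R_i^{\rm AP}},\qquad {\rm JMR}=1-\frac{I^{\rm AP}}{I^{\rm P}},\qquad {\rm DJMR}=1-\frac{G^{\rm AP}}{G^{\rm P}}, \tag{3}$$

where $G=dI/dV$. Let $\lambda_-$ and $\lambda_+$ be the smallest and largest $\lambda_i$. In Jullière's model [2], a junction that switches between P and AP has $\lambda=(1-PP')/(1+PP')$, where $P$ and $P'$ are the polarizations on its two sides.

For a double junction no cutoff is needed. We call the junctions $L$ and $R$, denote the island charge by $k$, and measure energies in units of $e^2/C$, with $C$ the total island capacitance. The transition $n\leftrightarrow n+1$ will be called link $n$. It has threshold $\epsilon_n=n+\frac12$ and upward and downward rates

$$b_n=g_L\gamma(x_n)+g_R\gamma(-y_n),\qquad d_n=g_L\gamma(-x_n)+g_R\gamma(y_n). \tag{4}$$

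Here $x_n=\mu_L-\epsilon_n$ and $y_n=\epsilon_n-\mu_R$. The lead potentials satisfy $\mu_L-\mu_R=V$, and the gate shifts them together. The steady state obeys $\rho_nb_n=\rho_{n+1}d_n\equiv J_n$ [4,5]. The differential conductance is

$$G=c\,G_L+(1-c)\,G_R,\qquad G_L=\frac{\partial I}{\partial\mu_L},\quad G_R=-\frac{\partial I}{\partial\mu_R}, \tag{5}$$

where $0<c<1$ is a capacitance ratio.

The current is the mean of $g_R[\gamma(y_{k-1})-\gamma(-y_k)]$. The increment of this function across link $n$ is $\kappa_n^R$, where

$$\kappa_n^R=g_Rf(y_n),\qquad \kappa_n^L=g_Lf(x_n),\qquad f(z)=\gamma(z)+\gamma(-z)-\gamma(z-1)-\gamma(-z-1). \tag{6}$$

Put $\kappa_n=\kappa_n^L+\kappa_n^R$, $F_n={\rm Prob}(k\le n)$, $\bar F_n=1-F_n$, and

$$W_{nl}={\rm Cov}(1_{k>n},1_{k>l})=F_{\min(n,l)}\bar F_{\max(n,l)}.$$

For a function $\psi(k)$, let $a_n={\rm Cov}(1_{k>n},\psi)/J_n$. Then $d_{n-1}a_{n-1}-b_na_n=\psi(n)-\langle\psi\rangle$. Taking a difference gives

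$$(\mathcal Aa)_n\equiv(b_n+d_n)a_n-b_{n+1}a_{n+1}-d_{n-1}a_{n-1}=\psi(n+1)-\psi(n). \tag{7}$$

Thus $\mathcal A$ is inverted by the nonnegative matrix $W_{nl}/J_n$. For $\psi(k)=d_{k-1}-b_k$ the covariance telescopes to $J_n$, so $\sum_lW_{nl}\kappa_l=J_n$.

Let $[\cdot]_n$ denote the average over $l$ with weights proportional to $W_{nl}$. Then

$$h_n\equiv(\mathcal A^{-1}\kappa^R)_n=\frac{[\kappa^R]_n}{[\kappa]_n}\in(0,1). \tag{8}$$

Differentiating the steady state with respect to $\mu_L$ gives

$$G_L=\sum_{n,l}\theta_nW_{nl}\kappa_l^R=g_L\sum_n\big(\rho_n\gamma'(x_n)+\rho_{n+1}\gamma'(-x_n)\big)h_n, \tag{9}$$

$$\theta_n=\frac{\partial}{\partial\mu_L}\ln\frac{b_n}{d_n}=\frac{g_L\gamma'(x_n)}{b_n}+\frac{g_L\gamma'(-x_n)}{d_n}. \tag{10}$$

Exchanging the two leads, together with electrons and holes, turns $G_L$ into $G_R$.

## III. DISCUSSION

**Result 1.** For every chain, every $T>0$ and every $V>0$,

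$${\rm JMR}=\sum_iw_i(1-\lambda_i),\qquad w_i\ge0,\quad\sum_iw_i=1. \tag{11}$$

Hence $1-\lambda_+\le{\rm JMR}\le1-\lambda_-$, and both limits can be approached. Moreover, $dI/dV\ge0$.

**Result 2.** For a double junction at $T=0$, wherever current flows,

$$1-\frac{\lambda_+^2}{\lambda_-}\le{\rm DJMR}\le1-\frac{\lambda_-^2}{\lambda_+}. \tag{12}$$

At a step, $G$ may be either one-sided derivative. Both limits can be approached for any capacitances. At $T>0$ and fixed resistances, Eq. (12) holds up to an error that vanishes as $T\to0$. The error is uniform in the gate voltage, in $c$, and in $V$ over any bounded interval, including the rounded steps and the blockade region.

**The JMR of a chain.** First, a forward jump through junction $j$ cannot reduce the energy gained in a forward jump through another junction $i$. By Eq. (1), that gain changes by $\varphi_{i-1}-\varphi_i$. Here $\varphi$ is the potential of charges $+1$ on electrode $j$ and $-1$ on electrode $j-1$, with leads and gates grounded. The parts of the chain on either side of junction $j$ act as positive capacitances, so $\varphi_{j-1}\le0\le\varphi_j$. Each part is a voltage divider, in which $|\varphi|$ falls monotonically toward its lead. Hence $\varphi_{i-1}\ge\varphi_i$ for $i\ne j$. The divider argument also shows that every forward gain is nondecreasing in $V$.

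Now take two configurations with $m\le m'$ in every component. If $m_i=m_i'$, the forward rate through junction $i$ is at least as large in $m'$, and the backward rate is at least as large in $m$. The cutoff respects this, since $n_i'\le n_i$ and $n_{i-1}'\ge n_{i-1}$. Letting the two copies jump together as often as possible therefore preserves their order. Consequently $e^{t\mathcal L}$ preserves monotonicity of functions of $m$.

We apply this twice. The function

$$v=\lim_{t\to\infty}\big(e^{t\mathcal L}m_1-It\big) \tag{13}$$

exists because the charges form a finite irreducible Markov chain. It is nondecreasing, it satisfies $\mathcal Lv=I$, and $v-m_1$ depends only on $n$.

Next let $u=\rho\,e^{\beta\Phi}$. The identity $\gamma(\epsilon)=e^{\beta\epsilon}\gamma(-\epsilon)$ turns the steady-state equation into $\mathcal Lu=0$. The function $u$ belongs to the finite-dimensional space of functions of the form $e^{-\beta Vm_1}\psi(n)$. On this space $\mathcal L$ is an irreducible matrix with nonnegative off-diagonal entries and the positive null vector $u$. By the Perron–Frobenius theorem, $e^{t\mathcal L}e^{-\beta Vm_1}$ converges to a positive multiple of $u$. Hence $u$ is nonincreasing.

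It follows that the net probability flow on every transition is forward:

$$\begin{aligned}j_i(n)&=\rho(m)\Gamma(m\to m+\mathbf e_i)-\rho(m+\mathbf e_i)\Gamma(m+\mathbf e_i\to m)\\&=e^{-\beta\Phi(m)}\,\Gamma(m\to m+\mathbf e_i)\,[u(m)-u(m+\mathbf e_i)]\ge0.\end{aligned} \tag{14}$$

Since $u$ is not constant, also $I>0$.

Take $\rho$ and $j_i$ from the P configuration and $v$ from the AP configuration, and set

$$A_i=\langle\mathcal L_i^{\rm P}v\rangle=\sum_nj_i(n)\,[v(m+\mathbf e_i)-v(m)]\ge0. \tag{15}$$

Because $v-m_1$ depends only on $n$, we have $\sum_iA_i=I^{\rm P}$. Because $\mathcal L^{\rm AP}=\sum_i\lambda_i\mathcal L_i^{\rm P}$ and $\mathcal L^{\rm AP}v=I^{\rm AP}$, we have $\sum_i\lambda_iA_i=I^{\rm AP}$. This proves Eq. (11), with $w_i=A_i/I^{\rm P}$.

The same device compares two biases $V'>V$:

$$I(V')-I(V)=\big\langle(\mathcal L_{V'}-\mathcal L_V)v_V\big\rangle_{V'}\ge0,$$

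since forward rates rise and backward rates fall with the bias.

Finally, as $g_i\to0$ each side of junction $i$ equilibrates with its own lead. Then $I/g_i$ tends to a positive constant independent of the other resistances, and ${\rm JMR}\to1-\lambda_i$. This completes the proof of Result 1. Its inequalities pass to the limits $K\to\infty$ and $T\to0$.

**The DJMR at zero temperature.** Label the thresholds strictly between $\mu_R$ and $\mu_L$ by $n=0,\dots,N-1$, with $N\ge1$. Only $k=0,\dots,N$ are occupied, and

$$b_n=g_L(N-1-n+x),\qquad d_n=g_R(n+y),\qquad 0<x,y\le1, \tag{16}$$

with $b_N=d_{-1}=0$. We have $\kappa_n^L=g_L$ except for $\kappa_{N-1}^L=g_Lx$, and $\kappa_n^R=g_R$ except for $\kappa_0^R=g_Ry$.

Put $h_N=0$. Equation (9) becomes $G_L=g_LH$ with $H=\langle h_k\rangle$. Let $D=g_L\,\partial/\partial g_L$. Since $\rho_k\propto g_L^k$,

$$DH=\langle Dh_k\rangle+{\rm Cov}(k,h_k). \tag{17}$$

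We bound these two terms in four steps.

*(i) The differences $\delta_n=h_{n+1}-h_n$ are nonnegative for $n\le N-2$.* The ratio $W_{n+1,l}/W_{nl}$ equals $\bar F_{n+1}/\bar F_n<1$ for $l\le n$, and $F_{n+1}/F_n>1$ for $l>n$. The weights therefore shift upward as $n$ increases. Since $\kappa^R$ is nondecreasing and $\kappa^L$ is nonincreasing, so are $[\kappa^R]_n$ and $[\kappa^L]_n$, respectively. Equation (8) gives the claim.

*(ii) $-h_n\le Dh_n\le0$.* Differentiating $\mathcal Ah=\kappa^R$ gives $\mathcal A\,Dh=S$, where $S_n=b_{n+1}h_{n+1}-b_nh_n$. Using $\mathcal Ah=\kappa^R$ again, we can write $S_n$ in two ways:

$$S_n=b_{n+1}\delta_n-\kappa_n^Lh_n=d_{n-1}\delta_{n-1}-\kappa_n^R(1-h_n). \tag{18}$$

The second form and (i) give $S\ge-\kappa^R$. Since $\mathcal A^{-1}$ is nonnegative, $Dh\ge-h$.

For the other inequality it suffices to show $S\le0$. Equation (18) gives $S_0<0$ and $S_{N-1}<0$. For $1\le n\le N-2$ it gives

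$$S_n-S_{n-1}=b_{n+1}\delta_n-(b_n+g_L)\delta_{n-1},$$

$$S_{n+1}-S_n=(d_n+g_R)\delta_n-d_{n-1}\delta_{n-1}.$$

Suppose $S$ has a positive maximum, and let $n$ be the first index at which it is attained. The first difference is then positive, which forces $\delta_n>\delta_{n-1}\ge0$. This makes the second difference positive, a contradiction.

*(iii) ${\rm Cov}(k,h_k)\ge-H$.* The ratio $\rho_n/\rho_{n+1}=d_n/b_n$ increases with $n$. Hence the distribution of $k$ conditioned on $k<N$ dominates that of $k-1$ in the likelihood-ratio order, and its mean is at least $\langle k\rangle-1$. Reweighting it by the nondecreasing function $h_k$ cannot lower the mean. Thus $\langle kh_k\rangle\ge(\langle k\rangle-1)H$.

*(iv) ${\rm Cov}(k,h_k)\le H$.* We have ${\rm Cov}(1_{k>n},k)=\sum_lW_{nl}=J_n/[\kappa]_n$. Expand $h_k$ in its increments and drop the last one, which is negative. The inequality $S_{n+1}\le0$ reads $d_n\delta_n\le g_R(1-h_{n+1})$. With Eq. (8) we obtain

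$${\rm Cov}(k,h_k)\le\sum_{n=0}^{N-2}\frac{\rho_{n+1}d_n\delta_n}{[\kappa]_n}\le\sum_{n=0}^{N-2}\rho_{n+1}h_{n+1}\,\frac{[\kappa^L]_{n+1}}{[\kappa]_n}\,\frac{g_R}{[\kappa^R]_{n+1}}. \tag{19}$$

Let $p=g_L/(g_L+g_Ry)$. The first fraction on the right is at most $[\kappa^L]_n/[\kappa]_n\le p$, because $[\kappa^L]_n\le g_L$ and $[\kappa^R]_n\ge g_Ry$. In the average $[\cdot]_{n+1}$, the weight of $l=0$ is at most

$$\frac{W_{n+1,0}}{W_{n+1,1}}=\frac{F_0}{F_1}=\frac{d_0}{d_0+b_0}\le1-p,$$

since $b_0\ge g_L$ when $N\ge2$. Hence $[\kappa^R]_{n+1}\ge g_Rp$. The product of the two fractions is at most one, which proves (iv).

Steps (ii)–(iv) give $-2H\le DH\le H$, or

$$-1\le\frac{\partial\ln G_L}{\partial\ln g_L}\le2. \tag{20}$$

The conductance $G_L$ is homogeneous of degree one in $(g_L,g_R)$. Its logarithmic derivative with respect to $g_R$ therefore also lies in $[-1,2]$. By symmetry the same bounds hold for $G_R$, and hence for $G$. Homogeneity gives $G^{\rm AP}=\lambda_RG(tg_L,g_R)$ with $t=\lambda_L/\lambda_R$. Integrating Eq. (20) places $G^{\rm AP}/G^{\rm P}$ between $\lambda_R/t$ and $\lambda_Rt^2$, which is Eq. (12). The one-sided derivatives at a step are limits of the values just considered.

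To see that the limits are sharp, take $N=1$, where

$$G=\frac{c\,g_Ld_0^2+(1-c)\,g_Rb_0^2}{(b_0+d_0)^2}.$$

Set $x/y=s$ and $g_R/g_L=s^{3/2}$, and let $s\to0$. Then $G\sim c\,g_R^2y^2/(g_Lx^2)$, so $G^{\rm AP}/G^{\rm P}\to\lambda_R^2/\lambda_L$. The mirror arrangement gives $\lambda_L^2/\lambda_R$.

**The DJMR at low temperature.** By symmetry it suffices to treat $G_L$ with $V\ge0$. Shifting both potentials by an integer changes nothing. By compactness, uniformity follows if the bounds hold asymptotically along every sequence on which $T\to0$ and $(\mu_L,\mu_R)$ converges. We may pass to subsequences. There are two cases.

*(a) The limiting window contains a threshold in its interior.* Label the links as in Eq. (16). The distribution $\rho$ converges to its zero-temperature form. So do $h_0,\dots,h_{N-1}$, because $h$ is bounded and $b_N,d_{-1}\to0$ close the equations $\mathcal Ah=\kappa^R$ on these links.

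The only other term of Eq. (9) that can survive is $g_L\rho_N\gamma'(x_N)h_N$, and only if $x_N\to0$. Let $\gamma'(x_N)\to\zeta\in[0,1]$. The limiting equation for $h_N$ is the one obtained at $T=0$ just above the step. Hence

$$G_L\to(1-\zeta)\,G_L^{T=0}(\mu_L-0)+\zeta\,G_L^{T=0}(\mu_L+0).$$

The weight $\zeta$ is the same for P and AP, and both one-sided values are positive and obey the bounds. So does their combination.

*(b) The limiting window contains no threshold in its interior.* Choose the labels so that $\epsilon_{-1}\le\mu_R\le\mu_L\le\epsilon_0$ and $\mu_L>\epsilon_{-1}$ in the limit. We call the subcase $x_0,y_0\to0$ resonant. Equation (4) gives the following facts.

- The rate $b_{-1}$ stays bounded away from zero, and $d_{-1}\to0$. If $y_0\to0$, then $d_{-1}=O(e^{-\beta/2})$.
- The ratios $\rho_{n+1}/\rho_n$ for $n\ge1$, and $\rho_n/\rho_{n+1}$ for $n\le-2$, are uniformly $O(e^{-\beta/2})$.
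- Off resonance, $\rho_0\to1$. On resonance, $\rho_0+\rho_1\to1$ and both are at least $e^{-o(\beta)}$.

Convexity of $\gamma$ gives $T/2\le f\le1$ for small $T$. Equation (10) gives

$$\frac{g_L}{g_L+g_R}\,\frac{\gamma'(x_n)}{\gamma(x_n)}\le\theta_n\le\beta,$$

so $\theta_0$ and $\theta_{-1}$ stay bounded away from zero.

Write $t_{nl}=\theta_nW_{nl}\kappa_l^R$ for the terms of Eq. (9). The terms with an index $\le-2$ sum to $O(\beta e^{-\beta/2}F_{-1})$, which is negligible against $t_{-1,-1}$. The remaining terms with an index $\ge1$ sum to $O(\beta e^{-\beta/2}\bar F_0)$, which is negligible against $t_{00}$. The two cross terms obey

$$\frac{t_{0,-1}}{t_{00}}=O\!\left(\frac{d_{-1}}{f(y_0)}\right),\qquad\frac{t_{-1,0}}{t_{00}}=O(\theta_{-1}d_{-1}).$$

The first ratio vanishes because either $f(y_0)$ stays bounded away from zero or $d_{-1}$ is exponentially small. The second vanishes by Eq. (10), since $\gamma'(-x_{-1})\to0$.

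Only $t_{00}$ and $t_{-1,-1}$ remain. On these links $f(y_n)\sim\gamma(y_n)+\gamma(-y_n)$ and $W_{nn}\sim b_nd_n/(b_n+d_n)^2$. The one exception is $W_{-1,-1}$ on resonance, where the exact and approximate terms are both negligible against $t_{00}$. Therefore

$$G_L\sim\sum_{n=-1,0}g_Lg_R\,\big(\gamma(y_n)+\gamma(-y_n)\big)\,\frac{\gamma'(x_n)d_n+\gamma'(-x_n)b_n}{(b_n+d_n)^2}. \tag{21}$$

Each summand is $g_Lg_R$ times a positive linear form in $(g_L,g_R)$, divided by the square of another. It therefore obeys Eq. (20), and so does the sum. This completes the proof of Result 2.

**Comparison with the computed curves.** On a logarithmic scale, the range of $G^{\rm AP}/G^{\rm P}$ is exactly three times as wide as that of $I^{\rm AP}/I^{\rm P}$. This quantifies the stronger variation of the DJMR seen in Ref. 6.

That work used polarizations $0.40$ for iron and $0.34$ for cobalt. For Fe/Fe/Co the two ratios are $0.724$ and $0.761$, and Eq. (12) gives $0.201\le{\rm DJMR}\le0.311$. No choice of resistance asymmetry, capacitances or voltages reverses the sign. Replacing cobalt by a paramagnet sets $\lambda_+=1$ and widens the range to $-0.381\le{\rm DJMR}\le0.476$. This explains why the sign change appeared with a nonmagnetic lead.

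Equation (16) also gives the later JMR spikes of a strongly asymmetric junction. Let $g_L/g_R\to\infty$ at fixed $N\ge2$, $y$ and $z=b_{N-1}/d_{N-1}$. Only $k=N-1$ and $k=N$ remain occupied, so $I=g_R[a+z/(1+z)]$ with $a=N-2+y$. Switching to AP multiplies $z$ by $t$, whence

$${\rm JMR}-(1-\lambda_R)=\frac{\lambda_R-\lambda_L}{a+1+at+a/z+(a+1)tz}.$$

Taking the extremum over $z$ gives the height of spike $N$ above the plateau:

$$\frac{\lambda_R-\lambda_L}{\big(\sqrt{a+1}+\sqrt{at}\,\big)^2}. \tag{22}$$

**Other geometries.** Result 1 requires a single path. Connect two islands $A$ and $B$ in parallel between the leads, and let their mutual charging energy forbid a second excess electron. At $T=0$, with entry rates $b_{A,B}$ and exit rates $d_{A,B}$,

$$I=\frac{b_A+b_B}{1+b_A/d_A+b_B/d_B}.$$

For $d_B\ll b_B\ll b_A\ll d_A$ this becomes $b_Ad_B/b_B$, a case of dynamical channel blockade [17]. Suppose only the left lead and $B$ are magnetic, so that switching multiplies $b_B$ by $\lambda<1$. Then ${\rm JMR}\to1-1/\lambda<0$.

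Result 2 requires two junctions. Take three junctions whose capacitances are negligible compared with the gate capacitances, so that the bias acts on junction 1 alone. Choose the offsets so that each island holds zero or one excess electron and all allowed jumps are forward, with rates $r_i\propto g_i$. Solving the four-state master equation gives

$$\frac1I=\frac1{r_1}+\frac1{r_2}+\frac1{r_3}-\frac1{r_1+r_3}.$$

For $r_3\ll r_1,r_2$ we find $\partial I/\partial r_1\sim2r_3^3/r_1^3$. Thus $G^{\rm AP}/G^{\rm P}\to\lambda_3^3/\lambda_1^2$, which can lie outside the range allowed by Eq. (12).

## IV. CONCLUSION

With fast spin relaxation, sequential tunneling through a chain gives a JMR between the smallest and largest JMR of its junctions, and never gives a negative differential conductance. This holds for any length, bias, temperature and offset charges. It proves in general the positivity observed numerically for one island in Ref. 6 and for two in Ref. 11. A measured JMR outside this range indicates something beyond the model, such as spin accumulation, cotunneling or parallel paths.

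For a double junction at zero temperature, the DJMR has the sharp range in Eq. (12). A negative value is possible exactly when $\lambda_+^2>\lambda_-$, a condition on the materials alone. The same range holds uniformly over bounded voltages as $T\to0$ at fixed resistances. We have not proved Eq. (12) at arbitrary temperature, nor obtained a rate for the low-temperature error.
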